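\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Complete spectrum of incommensurable matter-wave jets in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\arraystretch}{1.5}

\begin{abstract}
A one-dimensional Bose-Einstein condensate whose interaction is modulated at a single frequency can emit jets with golden-ratio velocities. Here we determine every velocity that the underlying collisions can produce. In units of the first-order jet velocity, absorption of modulation quanta generates exactly the totally real algebraic integers that are constructible with ruler and compass. Absorption and emission together generate exactly the real constructible algebraic integers, and the resonant many-body Hamiltonian populates each of them when the atom number is large enough. We also prove that the number of jets up to order $n$ grows as $c^{2^n(1+o(1))}$ with $1.4\le c<1.795$, and that the largest gap between jets in a fixed window closes double exponentially with $n$.
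\end{abstract}

\maketitle

Structures with mutually irrational periods appear in modulated crystals \cite{Bak} and in bichromatic optical lattices \cite{Roati}. In an optical lattice the ratio of the periods is chosen by the experimenter. When a nonlinear medium creates the periods itself, one can ask which ratios it is able to create.

A Bose-Einstein condensate (BEC) with a modulated interaction is such a medium. Pairs of atoms take energy from the drive, form density waves and leave the condensate as jets \cite{Clark,Fu}. Collisions involving the jets produce further jets, which in two dimensions were described by a resonant five-wave mixing Hamiltonian \cite{Feng}. Pattern formation in driven condensates is reviewed in Ref.~\cite{Kwon}, and secondary instabilities of the patterns were recently analyzed in Ref.~\cite{Manna}.

In a quasi-one-dimensional channel the first jets to be seen were commensurate \cite{Mez20}. Me\v{z}nar\v{s}i\v{c} \emph{et al.}\ \cite{Mez23} then observed jets whose velocities involve the golden ratio $\varphi=(1+\sqrt5)/2$, and explained them by a two-atom collision rule. Iterating the rule four times, they counted $1,3,11,109,11605$ velocities and fitted these numbers by $1.7949^{2^n}$. They proposed that this proliferation causes the supercontinuum seen in their simulations. To our knowledge, the set of possible velocities has not been identified, and neither the growth law nor the filling of momentum space has been proved.

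Here, we solve the collision rule to all orders. We give a necessary and sufficient condition for a number to be a jet velocity, show that interference cannot remove any allowed jet, and prove double-exponential laws for the number of jets and for the gaps between them. All results are analytical, and the proofs are given in Methods.

\section{Results}

\subsection{Velocities of matter-wave jets}

We measure velocities in units of $v_0=\sqrt{\hbar\omega/m}$, where $\omega$ is the modulation frequency and $m$ is the atomic mass. When a pair $(u_1,u_2)$ absorbs one quantum, momentum conservation fixes $u_1+u_2$, while $u_1^2+u_2^2$ increases by 2. The product $u_1u_2$ therefore decreases by 1, and the outgoing velocities are the two roots of
\begin{equation}
(x-u_1)(x-u_2)=1 .
\label{eq:abs}
\end{equation}
This is the rule of Ref.~\cite{Mez23}. A pair with $|u_1-u_2|\ge2$ can also return a quantum to the drive, and then leaves with the roots of
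\begin{equation}
(x-u_1)(x-u_2)=-1 .
\label{eq:em}
\end{equation}

Let $S_0=\{0\}$ represent the condensate. Let $S_{n+1}$ consist of $S_n$ and the roots of Eq.~(\ref{eq:abs}) for all $u_1,u_2\in S_n$. Thus $S_n$ is the set of jets of order at most $n$. For example,
\[
S_2=\{0,\ \pm1,\ \pm2,\ \pm\sqrt2,\ \pm\varphi,\ \pm1/\varphi\}.
\]
We write $S=\bigcup_nS_n$. The sets $T_n$ and $T$ are defined in the same way with both Eq.~(\ref{eq:abs}) and Eq.~(\ref{eq:em}) allowed.

An \emph{algebraic integer} is a root of a polynomial with integer coefficients and leading coefficient 1. It is \emph{totally real} if all roots of its minimal polynomial (its conjugates) are real. A real number is \emph{constructible} if it can be obtained from the rationals by arithmetic and real square roots, that is, by ruler and compass. Our main result is the following classification.

\medskip
\noindent\textbf{Theorem 1.} \emph{A real number belongs to $T$ if and only if it is a constructible algebraic integer. It belongs to $S$ if and only if it is a totally real constructible algebraic integer.}
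\medskip

Necessity follows quickly from the form of the collision rule. The content of the theorem is that there is no other selection rule. In particular, both sets are rings, so the product of two jet velocities is again a jet velocity, although no collision multiplies velocities. Density waves arise from the interference of two jets, and their dimensionless wavenumbers $u-u'$ fill the same rings.

Table~\ref{tab} gives examples. The golden jet $1/\varphi=2\cos(2\pi/5)$ belongs to a family: $2\cos(2\pi/k)$ is a jet velocity exactly when the regular $k$-gon is constructible. There is thus a jet for the 17-gon and none for the heptagon. No fraction other than an integer ever occurs.

\begin{table}[t]
\caption{\label{tab}Examples of allowed and forbidden velocities. ``Yes'' means that the velocity belongs to the given set, and $k$ is a positive integer. A bound on the order is given where the formation process is immediate.}
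\begin{center}
\begin{tabular}{c c c}
\hline\hline
\textbf{Velocity} & \textbf{Absorption} & \textbf{With emission}\\[-1ex]
 & $S$ & $T$\\ \hline
$k$, $\sqrt k$ & yes, order $\le k$ & yes\\
$\frac12(k+\sqrt{k^2+4})$ & yes, order $\le k+1$ & yes\\
$2\cos(2\pi/17)$ & yes & yes\\ \hline
$2^{1/4}$, $\sqrt\varphi$ & no & yes\\
Eq.~(\ref{eq:new}) & no & yes\\ \hline
$1/2$, $2^{1/3}$, $2\cos(2\pi/7)$ & no & no\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Emission produces new jets after only three collisions. The absorptions $(0,0)\to(-1,1)$ and $(0,1)\to(1-\varphi,\varphi)$ leave one atom at $-1$ and another at $\varphi$. These two can emit a quantum and leave with
\begin{equation}
u=\frac{\varphi-1\pm\sqrt{3\varphi-2}}{2}\approx 1.154,\ -0.536 .
\label{eq:new}
\end{equation}
Conjugation $\varphi\to1-\varphi$ makes the radicand negative. These velocities are therefore not totally real, and absorption alone does not produce them at any order.

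\subsection{Population of the jets}

A velocity can be reached by many sequences of collisions, whose amplitudes might cancel. To examine this we use the resonant Hamiltonian of Ref.~\cite{Feng}, restricted to one dimension:
\begin{equation}
H=\hbar\nu\sum\left(a^\dagger_{u_1'}a^\dagger_{u_2'}a_{u_1}a_{u_2}+\mathrm{h.c.}\right)+H_\mathrm{d}.
\label{eq:H}
\end{equation}
Here $a_u$ annihilates a boson in the plane-wave mode with velocity $u$. The sum runs over ordered incoming and outgoing pairs related by Eq.~(\ref{eq:abs}), and the conjugate terms describe Eq.~(\ref{eq:em}). The coupling $\nu$ is proportional to the modulation amplitude and is positive for a suitable origin of time. Elastic collisions in one dimension only exchange velocities, so the static interaction $H_\mathrm{d}$ is diagonal in the occupation numbers and bounded at fixed atom number. We start with $N$ atoms at $u=0$ and write $n_u(t)=\langle a_u^\dagger a_u\rangle$.

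\medskip
\noindent\textbf{Theorem 2.} \emph{If $u$ is not a constructible algebraic integer, then $n_u(t)=0$ for all $N$ and $t$. If it is one, then for all sufficiently large $N$ we have $n_u(t)>0$ except at isolated times. For $u\in T_n$ it suffices that $N\ge2^n$, and}
\begin{equation}
n_u(t)=C\,t^{2d}+O(t^{2d+1}),\qquad C>0,
\label{eq:pop}
\end{equation}
\emph{where $d$ is the smallest number of collisions that brings one of the $N$ atoms to velocity $u$.}
\medskip

No seed is needed. For instance, the golden jet has $d=2$ and $C=16\nu^4N(N-1)(N-2)$.

\subsection{Number of jets and formation of the supercontinuum}

Let $M_n$ be the number of elements of $S_n$. Different pairs often give the same velocity, so counting pairs only bounds $M_n$ from above. The next result shows that these coincidences never destroy the double-exponential growth.

\medskip
\noindent\textbf{Theorem 3.} \emph{The limit $c=\lim_{n\to\infty}M_n^{1/2^n}$ exists, and}
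\begin{equation}
1.4\le c\le(M_n+1)^{1/2^n}\quad\text{\emph{for every }}n.
\label{eq:c}
\end{equation}
\emph{For $n\ge4$ we have $M_n>2\times1.4^{2^n}$. For $n\ge1$, the set $S_n$ contains at least $(M_n-1)/2n$ mutually incommensurable nonzero velocities.}
\medskip

The value $M_4=11605$ reported in Ref.~\cite{Mez23} gives $c<1.795$. The number of mutually incommensurable jets grows with the same constant $c$.

A large number of jets does not by itself fill momentum space, since the jets could cluster and leave holes. We therefore consider the largest distance from a velocity in the central window to the nearest jet,
\[
g_n=\max_{|x|\le1}\ \min_{u\in S_n}|x-u| .
\]

\noindent\textbf{Theorem 4.} \emph{There is a constant $\gamma>0$ such that, for all sufficiently large $n$,}
\begin{equation}
2^{-2^n}\le g_n\le\exp\!\left[-\gamma\,(3/2)^{n/2}\right].
\label{eq:gap}
\end{equation}
\emph{For every integer $j\ge0$, each velocity $|x|\le j+1$ is within $g_n$ of a jet in $S_{n+j}$.}
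\medskip

Consequently, the order needed to cover a fixed window at resolution $\delta$ lies between two constant multiples of $\log\log(1/\delta)$ as $\delta\to0$.

\section{Discussion}

We have extended the golden jets of Ref.~\cite{Mez23} to the complete set of velocities that a single modulation frequency can generate in one dimension. The classification does not depend on the drive being sinusoidal. Exchanging $k$ quanta in one collision has the same outcome as $k$ successive one-quantum collisions of the same pair, so adding harmonics of $\omega$ leaves $S$ and $T$ unchanged. The jets in Eq.~(\ref{eq:new}) offer a test of the emission channel, provided they can be resolved from the neighboring jets at $1$ and $-1/\varphi$.

Theorems 3 and 4 prove the kinematic part of the explanation of the supercontinuum proposed in Ref.~\cite{Mez23}. They do not say how the atoms are distributed among the modes at long times. Theorem 2 concerns the resonant plane-wave model, which omits the finite size of the condensate and atom losses, and it gives no threshold for visibility in an experiment. We have also not proved that $c$ agrees with the fitted value $1.7949$, and the exponents in Eq.~(\ref{eq:gap}) do not match.

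The roots of Eq.~(\ref{eq:abs}) are the eigenvalues of the matrix $\left(\begin{smallmatrix}u_1&1\\1&u_2\end{smallmatrix}\right)$. Theorem 1 is thus related to the theorems of Estes \cite{Estes} and Salez \cite{Salez}, which realize every totally real algebraic integer as an eigenvalue of an integer symmetric matrix and of a tree, respectively. Those constructions allow matrices of any size, whereas a collision allows only a $2\times2$ matrix with unit coupling. Our proof does not use them. Generating modes recursively from resonances and detecting them by a Taylor expansion in time was done by Carles and Faou \cite{Carles} for the undriven nonlinear Schr\"odinger equation on a torus.

\section{Methods}

\subsection{Closure properties of the collision rule}

We use three elementary properties.

(P1) \emph{$S_n=-S_n$ and $S_j+S_n\subset S_{j+n}$. Hence $S$ is an additive group containing $\Z$. The same holds for $T$.} Both collision rules are invariant under reflection and under a common shift of all velocities. If $s\in S_j$, then $s+S_0\subset S_j$, and induction on $n$ gives $s+S_n\subset S_{j+n}$.

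(P2) \emph{If $w\in S$ and $k$ is a positive integer, both roots of $x^2-wx-k$ lie in $S$. The same holds for $T$.} Start from the pair $(0,w)$ and let it absorb $k$ quanta in succession. Its sum remains $w$ and its product becomes $-k$.

(P3) \emph{If $w\in T$ and $k$ is a positive integer with $4k\le w^2$, both roots of $x^2-wx+k$ lie in $T$.} Let the pair $(0,w)$ emit $k$ quanta. Each step is allowed because $w^2-4j\ge0$ for $j\le k$.

\subsection{Classification of the velocities}

A \emph{tower} is a chain of real fields $\Q=K_0\subset\dots\subset K_r=L$ in which $K_{j+1}=K_j(\sqrt{d_j})$ for a positive nonsquare $d_j\in K_j$. We call it \emph{Pythagorean} if each $d_j$ has the form $1+a_j^2$ with $a_j\in K_j$. The union of all towers is the field of real constructible numbers. The union of the Pythagorean towers is the smallest field closed under $a\mapsto\sqrt{1+a^2}$. By a theorem going back to Hilbert, this field consists exactly of the totally real constructible numbers \cite{Auckly,Alperin}. We also use standard facts about rings of integers and their completions \cite{Neukirch}.

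Equations~(\ref{eq:abs}) and (\ref{eq:em}) are monic, so they take algebraic integers to algebraic integers. Each adjoins one real square root. For Eq.~(\ref{eq:abs}) this root is $\sqrt{1+a^2}$ with $a=(u_1-u_2)/2$. This proves necessity in Theorem 1.

For sufficiency, let $\cO$ be the ring of integers of the top field $L$ of a Pythagorean tower. We must show that $\cO\subset S$. We first obtain this up to an integer factor, and then remove the factor one prime at a time. The changes needed for $T$ are given at the end.

\emph{Step 1: every element of $L$ has a multiple in $S$.} Let $V$ be the set of real numbers that have a positive integer multiple in $S$. By (P1), $V$ is a vector space over $\Q$ that contains $\Q$. By induction along the tower, we may assume that $L=K(\sqrt d)$ with $K\subset V$ and $d=1+a^2$, $a\in K$. A bar denotes the automorphism $\sqrt d\to-\sqrt d$ of $L$ over $K$.

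Suppose $z\in L$ and $z\bar z=-1$. Since $z+\bar z\in K$, there is an integer $j>0$ with $w=j(z+\bar z)\in S$. The number $jz$ is a root of $x^2-wx-j^2$, so $z\in V$ by (P2).

Let $G=\{z\in L: z\bar z=1\}$, and let $F$ be its linear span over $\Q$. As $G$ is a multiplicative group, $F$ is a subring of $L$ of finite dimension over $\Q$, and hence a field. For each $t\in K$ it contains
\[
z=\frac{t+\sqrt d}{t-\sqrt d}\qquad\text{and}\qquad\frac{z+1}{z-1}=\frac{t}{\sqrt d}.
\]
Thus $F$ contains $\sqrt d$ and $K$, and $F=L$. Finally, $z_0=a+\sqrt d$ satisfies $z_0\bar z_0=-1$. Therefore $z_0G\subset V$, and $L=z_0F\subset V$.

\emph{Step 2: a local collision rule.} Put $\Lambda=S\cap\cO$. The additive group $\cO$ is finitely generated, so Step 1 gives an integer $h>0$ with $h\cO\subset\Lambda$. For a prime $p$, let $\Z_p$ be the $p$-adic integers and set
\[
\cO_p=\cO\otimes\Z_p=\prod_{\fp|p}\cO_\fp,\qquad\Lambda_p=\Lambda\otimes\Z_p ,
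\]
where $\cO_\fp$ is the completion at a prime ideal $\fp$. Then $\Lambda_p$ is a $\Z_p$-module containing $1$ and $h\cO_p$. An element of $\cO$ lies in $\Lambda$ if and only if it lies in $\Lambda_p$ for every $p$. We claim that for $x,y\in\cO_p$,
\begin{equation}
xy\in\Z_p\setminus\{0\},\quad x-y\in\Lambda_p\quad\Longrightarrow\quad x\in\Lambda_p .
\label{eq:local}
\end{equation}

To prove this, write $k=xy$ as $p^s$ times a $p$-adic unit. Enlarging $h$ if necessary, write $h=p^rh'$ with $r\ge1$ and $p\nmid h'$. By the Chinese remainder theorem, choose $\tilde x\in\cO$ with
\[
\tilde x\equiv x \pmod{p^{r+s}\cO_p},\qquad\tilde x\equiv1\pmod{h'\cO}.
\]
Since $x$ divides $p^s$ in $\cO_p$, we have $\tilde x\in x(1+p^r\cO_p)$, and in particular $\tilde x\ne0$. Let $\ell$ be the part prime to $p$ of the absolute norm $|\mathrm{N}_{L/\Q}\,\tilde x|$. It is also prime to $h'$. We can therefore choose a \emph{positive} integer $\tilde k$ that is congruent to $k$ modulo $p^{r+s}$, to $1$ modulo $h'$, and to $0$ modulo $\ell$.

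Put $\tilde y=\tilde k/\tilde x$. At $p$ we have $\tilde y\in y(1+p^r\cO_p)$. At every other prime $\tilde x$ divides $\ell$, so $\tilde y$ is integral there too. Hence $\tilde y\in\cO$, and $\tilde y\equiv1$ modulo $h'\cO$. The difference $w=\tilde x-\tilde y$ lies in $x-y+p^r\cO_p\subset\Lambda_p$. It also lies in $h'\cO$, and hence in $\Lambda_{p'}$ for every prime $p'\ne p$. Thus $w\in S$. Since $\tilde x^2-w\tilde x-\tilde k=0$, (P2) gives $\tilde x\in\Lambda$. Finally $x\in\tilde x+p^r\cO_p\subset\Lambda_p$, which proves Eq.~(\ref{eq:local}).

\emph{Step 3: $\Lambda_p=\cO_p$.} We apply Eq.~(\ref{eq:local}) three times.

(i) Let $J$ be the product of the maximal ideals of $\cO_p$. All sufficiently high powers of $J$ lie in $h\cO_p\subset\Lambda_p$. Suppose $J^{2j}\subset\Lambda_p$ with $j\ge1$, and let $z\in J^j$. For $x=1+z$ and $y=-1/x$ we have $xy=-1$ and
\[
x-y=2+\frac{z^2}{1+z}\in\Lambda_p .
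\]
So $z\in\Lambda_p$, and $J^j\subset\Lambda_p$. Descending from a large power of 2 gives $J\subset\Lambda_p$.

(ii) Let $e\in\cO_p$ equal $1$ in one factor $\cO_\fp$ and $0$ in the others. Take
\[
x=e+p(1-e),\qquad y=-pe-(1-e).
\]
Then $xy=-p$ and $x-y=1+p$, so $x=p+(1-p)e\in\Lambda_p$. Since $1-p$ is a unit of $\Z_p$, we obtain $e\in\Lambda_p$.

(iii) Let $B$ be the set of residues modulo $\fp$ of those $\xi\in\cO_\fp$ for which $\xi e\in\Lambda_p$. By (i), this condition depends only on the residue of $\xi$. By (ii), $B$ is an additive group containing the prime field $\F_p$. For a unit $\xi$ of $\cO_\fp$, take $x=\xi e+(1-e)$ and $y=-1/x$. Then $x-y=(\xi+\xi^{-1})e+2(1-e)$, so for nonzero residues $\beta$,
\begin{equation}
\beta+\beta^{-1}\in B\quad\Longrightarrow\quad\beta\in B .
\label{eq:res}
\end{equation}
Suppose $B$ contains the finite field $\F_q$, and the residue field of $\fp$ contains $\F_{q^2}$. The $q+1$ solutions of $\beta^{q+1}=1$ in $\F_{q^2}$ satisfy $\beta+\beta^{-1}=\beta+\beta^q\in\F_q$, so they lie in $B$. They form a multiplicative group, so their additive span is a subfield of $\F_{q^2}$. It has more than $q$ elements and is therefore all of $\F_{q^2}$. Because $L$ is built from quadratic extensions, the degree of the residue field over $\F_p$ is a power of 2. Repeating the argument shows that $B$ is the whole residue field.

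Statement (iii) holds for every $\fp|p$, and with (i) it gives $\Lambda_p=\cO_p$. As $p$ was arbitrary, $\Lambda=\cO$.

For $T$ we allow an arbitrary tower. In Step 1, if $z\in G$, then $jz$ and $j\bar z$ are the real roots of $x^2-wx+j^2$. By (P3) we get $G\subset V$ directly, and hence $L=F\subset V$. Steps 2 and 3 use only (P1), (P2) and the fact that $L$ is the top of a tower, so they apply unchanged. This completes the proof of Theorem 1.

\subsection{Short-time population}

Consider the graph whose vertices are the occupation-number states of $N$ atoms and whose edges are single collisions. Each vertex has at most $N(N-1)$ neighbors, since each pair of atoms can absorb in one way and emit in at most one way. The matrix elements of Eq.~(\ref{eq:H}) are bounded at fixed $N$. Hence $H$ is a bounded operator, and $e^{-iHt/\hbar}|\Psi_0\rangle$ is given by its power series, where $|\Psi_0\rangle$ is the initial condensate. States connected to $|\Psi_0\rangle$ contain only velocities in $T$. With Theorem 1 this proves the first assertion of Theorem 2.

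Any $u\in T_n$ can be reached with $2^n$ atoms. Indeed, by induction two disjoint groups of $2^{n-1}$ atoms can prepare the two incoming velocities. Any further atoms stay at rest.

Let $d$ be the graph distance from $|\Psi_0\rangle$ to the set of states in which $u$ is occupied. Then $a_uH^j|\Psi_0\rangle=0$ for $j<d$. If $|\Phi\rangle$ is such a state at distance $d$, then $\langle\Phi|H^d|\Psi_0\rangle$ is a sum over shortest paths. These contain no diagonal steps, and the matrix element along every edge is positive. Therefore $a_uH^d|\Psi_0\rangle\neq0$, and Eq.~(\ref{eq:pop}) holds with
\[
C=\frac{\|a_uH^d\Psi_0\|^2}{(\hbar^d\,d!)^2}>0 .
\]
The function $n_u(t)$ is real analytic and not identically zero, so its zeros are isolated. For $u=\varphi$ there is one shortest path, with matrix elements $2\hbar\nu\sqrt{N(N-1)}$ and $4\hbar\nu\sqrt{N-2}$. This gives the value of $C$ quoted after Theorem 2.

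\subsection{Counting the jets}

There are $M_n(M_n+1)/2$ unordered pairs in $S_n$, so
\begin{equation}
M_{n+1}+1\le M_n+M_n(M_n+1)+1=(M_n+1)^2 .
\label{eq:upper}
\end{equation}
The sequence $(M_n+1)^{1/2^n}$ is thus non-increasing. This gives the existence of $c$ and the upper bound in Eq.~(\ref{eq:c}), as is usual for quadratic recurrences \cite{Aho}.

For the lower bound we count velocities that remain distinct modulo 3. The argument uses iterated quadratic extensions of finite fields, which are familiar from constructions such as Ref.~\cite{Cohen}. Fix a maximal ideal containing 3 in the ring of all algebraic integers. Let $A_n$ be the image of $S_n$ modulo this ideal, and let $R_n=|A_n|\le M_n$. For $\alpha,\beta\in A_n$, both roots of $(x-\alpha)(x-\beta)-1$ lie in $A_{n+1}$. The discriminant of this polynomial is $(\alpha-\beta)^2+1$ in characteristic 3. By induction, $A_n\subset\F_{q_n}$ with $q_n=3^{2^{n-1}}$ for $n\ge1$.

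Let $P_n$ be the number of ordered pairs in $A_n$ whose discriminant is a nonsquare in $\F_{q_n}$. Such pairs have $\alpha\ne\beta$. Different unordered pairs give different irreducible quadratics, whose roots are all distinct and lie outside $\F_{q_n}$. Hence
\begin{equation}
R_{n+1}\ge R_n+P_n .
\label{eq:RP}
\end{equation}
We have $A_1=\F_3$ and $P_1=6$, so $A_2=\F_9=\F_3(i)$ with $i^2=-1$. If $\alpha-\beta=\pm1\pm i$, the discriminant is $1+i$ or $1-i$. Its norm to $\F_3$ is the nonsquare 2, so it is a nonsquare in $\F_9$. Thus $P_2\ge36$ and $R_3\ge45$.

For general $n$, write $q=q_n$ and $R=R_n$. Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$, and let $\psi$ be a nontrivial additive character. Put $f(w)=\chi(w^2+1)$. The $q\times q$ matrix $f(\alpha-\beta)$ is diagonalized by the finite Fourier transform, with eigenvalues $\hat f(t)=\sum_wf(w)\psi(tw)$. The equation $y^2-w^2=1$ has $1+f(w)$ solutions $y$, and its solutions $(y,w)$ are parametrized by $s=y+w\ne0$. It follows that $\hat f(0)=-1$ and
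\[
\hat f(t)=\sum_{s\ne0}\psi\!\left(\tfrac t2\,(s-s^{-1})\right),\qquad t\ne0 .
\]
Weil's bound \cite{Weil} states that $|\sum_{s\ne0}\psi(as+b/s)|\le2\sqrt q$ for $ab\ne0$. Therefore $|\sum_{\alpha,\beta\in A_n}f(\alpha-\beta)|\le2\sqrt q\,R$. At most $2R$ ordered pairs have zero discriminant, so $2P_n\ge R^2-2R-2\sqrt q\,R$. With Eq.~(\ref{eq:RP}) we obtain
\[
R_{n+1}\ge\tfrac12R_n\left(R_n-2\sqrt{q_n}\right).
\]
Set $b_n=R_n/2-\sqrt{q_n}$. Since $\sqrt{q_{n+1}}=q_n$, this becomes
\begin{equation}
b_{n+1}\ge b_n^2+\sqrt{q_n}\left(b_n-\sqrt{q_n}\right).
\label{eq:b}
\end{equation}
If $b_n\ge\sqrt{q_n}$, then $b_{n+1}\ge b_n^2\ge\sqrt{q_{n+1}}$, so this condition propagates. It holds at $n=3$, where $b_3\ge13.5$ and $\sqrt{q_3}=9$. Equation~(\ref{eq:b}) then gives $b_4\ge222.75>1.4^{16}$. Hence $M_n\ge2b_n>2\times1.4^{2^n}$ for all $n\ge4$.

It remains to count incommensurable velocities. By induction, $S_n\subset[-n,n]$ and $S_n$ contains all conjugates of its elements. The algebraic integers that are rational multiples of a given $u\in S_n\setminus\{0\}$ form a group $\Z u_0$. The product of the conjugates of $u_0$ is a nonzero integer, so one conjugate has modulus at least 1. Thus $ju_0\in S_n$ implies $|j|\le n$. Each commensurability class therefore contains at most $2n$ nonzero elements of $S_n$, which completes the proof of Theorem 3.

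\subsection{Gaps between the jets}

The intervals of length $2g_n$ centered at the points of $S_n$ cover $[-1,1]$. Hence $g_n\ge1/M_n\ge2^{-2^n}$, by Eq.~(\ref{eq:upper}) and $M_0=1$. The sequence $g_n$ is non-increasing. It tends to zero because $S$ contains the dense group $\Z+\Z\varphi$ and the window is compact. We show that
\begin{equation}
g_n\le1/81\quad\Longrightarrow\quad g_{n+2}\le9\,g_n^{3/2}.
\label{eq:contract}
\end{equation}
The idea is to make a coarse choice of one incoming velocity and to correct it with a second velocity close to 1, where the jets are more finely spaced.

Write $g=g_n$. By symmetry it suffices to approximate $x\in[-1,0]$. Put $s=1/(1-x)\in[\frac12,1]$, so that $x+s\in[-\frac12,1]$. Applying the definition of $g$ at the point $x+s-g$, we find $a\in S_n$ with $s-2g\le a-x\le s$. Define $b=x+1/(a-x)$. Then $x$ is the smaller root of Eq.~(\ref{eq:abs}) for the pair $(a,b)$, and
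\[
0\le b-1=\frac1{a-x}-\frac1s\le\frac{2g}{s(s-2g)}\le16g .
\]
Hence $b=\sqrt{1+y^2}$ with $0\le y\le8\sqrt g<1$. Choose $y'\in S_n$ with $|y'-y|\le g$. The pair $(-y',y')$ produces $b'=\sqrt{1+y'^2}\in S_{n+1}$, and
\[
|b'-b|\le\max(|y|,|y'|)\,g\le9g^{3/2}.
\]
The smaller root $\frac12[a+b-\sqrt{(a-b)^2+4}]$ has a derivative with respect to $b$ between 0 and 1. The pair $(a,b')$ therefore produces an element of $S_{n+2}$ within $9g^{3/2}$ of $x$, which proves Eq.~(\ref{eq:contract}).

The conclusion of Eq.~(\ref{eq:contract}) can be written as $81g_{n+2}\le(81g_n)^{3/2}$. Choose $n_0$ with $81g_{n_0}\le\exp(-1)$. Then $g_{n_0+2k}\le\exp[-(3/2)^k]$ for all $k\ge0$, and monotonicity gives the upper bound in Eq.~(\ref{eq:gap}). Finally, $S_j$ contains the integers from $-j$ to $j$. By (P1), $S_{n+j}$ contains the corresponding translates of $S_n$, which proves the last assertion of Theorem 4.

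\section{References}

\begin{thebibliography}{99}
\bibitem{Bak} P. Bak, Rep. Prog. Phys. \textbf{45}, 587 (1982).
\bibitem{Roati} G. Roati \emph{et al.}, Nature \textbf{453}, 895 (2008).
\bibitem{Clark} L. W. Clark, A. Gaj, L. Feng, and C. Chin, Nature \textbf{551}, 356 (2017).
\bibitem{Fu} H. Fu \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 243001 (2018).
\bibitem{Feng} L. Feng, J. Hu, L. W. Clark, and C. Chin, Science \textbf{363}, 521 (2019); see Eq.~(S8) of arXiv:1803.01786.
\bibitem{Kwon} K. Kwon and J.-y. Choi, \emph{Pattern formation in driven condensates}, arXiv:2601.05576.
\bibitem{Manna} P. Manna, S. I. Mistakidis, P. G. Kevrekidis, K. Staliunas, and P. K. Mishra, \emph{Secondary parametric instabilities in driven Bose-Einstein condensates}, arXiv:2612.34926.
\bibitem{Mez20} T. Me\v{z}nar\v{s}i\v{c} \emph{et al.}, Phys. Rev. A \textbf{101}, 031601(R) (2020).
\bibitem{Mez23} T. Me\v{z}nar\v{s}i\v{c}, R. \v{Z}itko, K. Gosar, J. Pirman, K. Arh, M. Jug, E. Zupani\v{c}, and P. Jegli\v{c}, \emph{Incommensurable matter-wave jets in quasi-1D geometry}, arXiv:2303.07004.
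\bibitem{Estes} D. R. Estes, J. Number Theory \textbf{42}, 292 (1992).
\bibitem{Salez} J. Salez, J. Combin. Theory Ser. B \textbf{111}, 249 (2015).
\bibitem{Carles} R. Carles and E. Faou, \emph{Energy cascades for NLS on the torus}, arXiv:1010.5173.
\bibitem{Auckly} D. Auckly and J. Cleveland, Amer. Math. Monthly \textbf{102}, 215 (1995); arXiv:math/0407174.
\bibitem{Alperin} R. C. Alperin, New York J. Math. \textbf{6}, 119 (2000).
\bibitem{Neukirch} J. Neukirch, \emph{Algebraic Number Theory} (Springer, Berlin, 1999), Chaps.~I and II.
\bibitem{Aho} A. V. Aho and N. J. A. Sloane, Fibonacci Quart. \textbf{11}, 429 (1973).
\bibitem{Cohen} S. D. Cohen, Des. Codes Cryptogr. \textbf{2}, 169 (1992).
\bibitem{Weil} A. Weil, Proc. Natl. Acad. Sci. U.S.A. \textbf{34}, 204 (1948).
\end{thebibliography}

\end{document}
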